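# Minimal Species Doubling for Chiral Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many mirror species are needed to gauge the chiral symmetries of an effective Lagrangian for pseudoscalar mesons. A second set of $n_f^2-1$ mesons is the unique smallest bosonic mirror unless the numbers of flavors and colors are both even, when $n_f^2-n_f-2$ fields are necessary and sufficient. We also find the exact minimum when mirror fermions in arbitrary representations are allowed, and the least number of mirror bosons for every compact simply connected gauge group and every fermion anomaly.

---

Attempts to gauge a chiral symmetry tend to produce unwanted particles. The best known are the fermion doublers of lattice gauge theory [1]. Creutz and Tytgat [2] found the same phenomenon in the effective theory of pseudoscalar mesons. There the anomalies reside in the Wess-Zumino term [3], an integral over a five dimensional slab with the mesons on one face. When chiral gauge fields are added, the opposite face becomes dynamical. For $n_f$ flavors it carries $n_f^2-1$ mirror mesons, whose anomalies cancel those of the originals.

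For theories without anomalies, mirrors are now known to be avoidable. Lüscher's abelian lattice construction [4] has been extended to non-Abelian groups, and related regulators have followed [5,6]. When an anomaly is present, something massless must cancel it [7]. Scalars can do so, at the price of massive gauge bosons and a finite cutoff [8]. These results, like Ref. [2], leave open how large the extra sector has to be.

Here we find the smallest mirror. We minimize over all symmetry breaking patterns and all representations of massless fermions. Only three minimal mirrors occur, apart from a hybrid when two of them tie. One is that of Ref. [2], which we thereby show to be optimal and unique in its range. Another is the set of mirror quarks familiar from the lattice. The third has fewer bosons than the first, and exists when the numbers of flavors and colors are both even. We then solve the bosonic problem for all compact simply connected gauge groups.

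The closest earlier work concerns existence. Ref. [9] constructs a Wess-Zumino term whenever the unbroken subgroup is free of anomalies, and such terms on orthogonal and symplectic cosets are well known [10]. Appelquist and collaborators [11] proposed that a gauge theory chooses the anomaly matching phase with the fewest massless degrees of freedom. They compared selected phases and left general condensates open. For superconformal theories, Ref. [12] numerically bounds anomalies by current two point functions. The new results here are the lower bounds, the cases of equality, and the exact minima.

We first fix notation. Write $N=n_f\ge3$ and $G=SU(N)\times SU(N)$. The meson field $g(x)\in SU(N)$ transforms as $g\to g_L^\dagger g\,g_R$. Let $\Gamma(g;A_L,A_R)$ be the gauged Wess-Zumino term with unit coefficient. With $n_c$ colors the action contains $n_c\Gamma$. Its anomaly is that of left handed fermions in the representation

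$$\rho=n_c\,(V_L\oplus\bar V_R),\tag{1}$$

where $V_L$ and $V_R$ are the defining representations of the two factors. The doubled theory of Ref. [2] replaces this term by

$$n_c\,\Gamma(g;A_L,A_R)-n_c\,\Gamma(g_0;A_L,A_R),\tag{2}$$

with $g_0$ a second group valued field.

By a *mirror* we mean any Lorentz invariant sector with the opposite anomaly whose low energy limit consists of free scalars and Weyl fermions. As in Eq. (2), it shares only the gauge fields with the original theory. Without this requirement one could simply delete the Wess-Zumino term of the mesons.

With the gauge couplings off, choose a vacuum of the mirror. Let $H\subset G$ be its unbroken group, with Lie algebra $\mathfrak h$. By Goldstone's theorem, the number of real massless scalars obeys $b\ge\dim G-\dim H$. The massless left handed fermions form a representation $F$ of $H$, of dimension $f$.

Now restrict the gauge fields to $H$ and hold the scalars at their vacuum value. Their covariant derivatives vanish, and no five form can be built from field strengths alone. Thus the scalars contribute no anomaly, and the fermions must cancel that of $H$ unaided. This gives 't Hooft's condition [7],

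$${\rm Tr}_\rho X^3+{\rm Tr}_F X^3=0\qquad\hbox{for all }X\in\mathfrak h,\tag{3}$$

and Witten's condition [13],

$$I_\rho+I_F\equiv0\pmod 2\qquad\hbox{for every }su(2)\subset\mathfrak h.\tag{4}$$

Here $I$ is the Dynkin index, normalized to one for a doublet. Our lower bounds use only these two equations and the Goldstone count.

For the converse we use the result of Ref. [9]. If $\rho\oplus F$ has no local or global anomaly under $H$, then $F$ together with a Wess-Zumino term on $G/H$ cancels the whole anomaly of $G$. The hypothesis holds whenever $\rho\oplus F$ is a real representation of $H$, since it then admits a mass term.

To state the first result, define

$$\mu=\begin{cases}N^2-N-2,& N\hbox{ and }n_c\hbox{ both even},\\ N^2-1,&\hbox{otherwise.}\end{cases}\tag{5}$$

Count each Weyl fermion with a weight $w$ relative to a real scalar. We will show that every mirror satisfies

$$b+wf\ \ge\ \min\,(\mu,\ 2w\,n_cN)\qquad\hbox{for all }w\ge1+1/N,\tag{6}$$

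and that the bound is attained. The range includes $w=2$, which counts helicity states, and $w=7/4$, which gives the thermal free energy. It also includes $w=3$ and $w=11/2$, which give the two conformal anomalies. Taking $f=0$ and $w$ large shows that a purely bosonic mirror has $b\ge\mu$.

Three mirrors realize the right hand side. Mirror quarks have $H=G$ and $F=\bar\rho$, so $f=2n_cN$. The mirror of Eq. (2) has $H$ the diagonal $SU(N)$ and $b=N^2-1$.

For the third, let $N$ and $n_c$ be even. We write $Sp(p)$ for the compact symplectic group acting on $\mathbb C^{2p}$, of dimension $p(2p+1)$. Introduce two fields $\Sigma_L$ and $\Sigma_R$ of the form $uJu^T$, with $u\in SU(N)$ and $J$ the standard antisymmetric matrix. Each takes values in $SU(N)/Sp(N/2)$, of dimension $(N^2-N-2)/2$.

Let $\Sigma_L\to g_L^\dagger\Sigma_Lg_L^*$, and similarly on the right. Then $\Sigma_L$ transforms as a meson field whose two gauge fields are $A_L$ and $-A_L^T$. Its unit Wess-Zumino term therefore has the anomaly of two copies of $V_L$. In place of Eq. (2) take

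$$n_c\,\Gamma(g;A_L,A_R)-\frac{n_c}2\,\Gamma(\Sigma_L;A_L,-A_L^T)+\frac{n_c}2\,\Gamma(\Sigma_R;A_R,-A_R^T).\tag{7}$$

All coefficients are integers and the anomalies cancel. With covariant kinetic terms added, this is a gauge invariant theory with $N^2-N-2$ mirror bosons. For four flavors it has ten, rather than fifteen.

For $w>1+1/N$, these are the only $\mathfrak h$ and $F$ that saturate Eq. (6), up to conjugation, with one exception. If $N$ and $n_c$ are even and $\mu=2wn_cN$, one may also use $\Sigma$ on one side and mirror quarks on the other.

The proof needs a classical fact about irreducible algebras [14], which we derive in the form required. The algebra $\mathfrak h$ is the sum of its center $\mathfrak z$ and its simple ideals. Decompose each defining representation into irreducible representations of $\mathfrak h$, which we call *blocks*. On a block of dimension $m$ the center acts by scalars. The semisimple part acts through an image of some dimension $d$. Every block is of one of three types:

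- **U:** the image is $su(m)$, with $m\ge3$.
- **S:** the image is $sp(m/2)$. This includes $su(2)$ acting on a doublet.
- **O:** $d\le m(m-1)/2$. If the block is pseudoreal, then also $d\le m^2/4$.

To see this, note that an image acting in a real representation lies in $so(m)$, giving type O. Next suppose the image is simple and its representation is not real. Leaving aside types U and S, the standard dimension lists [14] give:

| Algebra | $d$ | $m$ is at least |
|---|---|---|
| $su(n)$, $n\ge3$ | $n^2-1$ | $2n$ |
| $sp(n)$, $n\ge1$ | $n(2n+1)$ | $4n$ |
| $so(n)$, $n\ge10$ | $n(n-1)/2$ | $2^{\lfloor (n-1)/2\rfloor}$ |
| $e_6$ | 78 | 27 |
| $e_7$ | 133 | 56 |

The remaining simple algebras have only real representations. Each row has $d\le m^2/4\le m(m-1)/2$.

Finally, an image that is not simple acts on a tensor product, with $m=m_1m_2$ and $m_1,m_2\ge2$. Then

$$d\le m_1^2+m_2^2-2\le m^2/4+2\le m(m-1)/2 .$$

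If the product is pseudoreal, one factor is pseudoreal, say with $m_1\ge2$, and the other is real with $m_2\ge3$. In that case

$$d\le\tfrac12m_1(m_1+1)+\tfrac12m_2(m_2-1)\le m^2/12+m^2/8<m^2/4 .$$

This establishes the three types.

We use two more entries from the same lists. The defining representation is a smallest nontrivial one for both $su(m)$ and $sp(m/2)$. Any nontrivial irreducible representation of $su(m)$ other than the defining one and its conjugate has dimension at least $m(m-1)/2$.

We now prove Eq. (6). Call a block *large* if $m>N/2$. Each of $V_L$ and $V_R$ has at most one. Let $\mathfrak h_L$ and $\mathfrak h_R$ be the projections of $\mathfrak h$ on the two factors. If the left side has a large block, put $r=N-m$. The remaining directions contribute at most $u(r)$, and tracelessness fixes the scalar on the large block. Hence

$$\dim\mathfrak h_L\le d+r^2,\tag{8}$$

and likewise on the right. A large block of type U or S singles out one simple ideal of $\mathfrak h$, which we call *principal*. Since $r<m$, this ideal acts trivially on the rest of its own side.

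Suppose first that a principal ideal $\mathfrak s$ also acts on the other side. There it has exactly one nontrivial constituent, of dimension at least $m$, and at most $r$ singlets. Its commutant in each $su(N)$ thus has dimension at most $r^2$. The rest of $\mathfrak h$ commutes with $\mathfrak s$, so

$$\dim\mathfrak h\le m^2-1+2r^2=N^2-1-r(2m-r).\tag{9}$$

This gives $b\ge N^2-1\ge\mu$. Equality in Eq. (6) requires $f=0$, $r=0$ and $\mathfrak h=\mathfrak s=su(N)$. Eq. (3) then makes $V_L$ and $V_R$ equivalent rather than conjugate. This is the mirror of Ref. [2].

From now on each principal ideal acts on one side only. Define $b_L=N^2-1-\dim\mathfrak h_L$, and similarly $b_R$, so that $b\ge b_L+b_R$. On a side with a principal ideal, Eq. (8) gives $b_L\ge2mr$. Let $F_L$ be the sum of the constituents of $F$ on which the left principal ideal acts nontrivially, and let $f_L$ be its dimension. Set $F_L=0$ if there is no such ideal. Define $F_R$ and $f_R$ in the same way.

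If $F_L$ and $F_R$ overlap, then $F$ contains a product of nontrivial representations of both ideals. With $m$ and $m'$ the sizes of the two large blocks,

$$b+wf\ge2m(N-m)+2m'(N-m')+mm'.\tag{10}$$

The right side is concave in each variable separately. On the square $N/2\le m,m'\le N$ its minimum is therefore at a corner, where it equals $N^2$ or $5N^2/4$. Both exceed $\mu$.

Otherwise $f\ge f_L+f_R$. It then suffices to prove

$$b_L+wf_L\ge\kappa,\qquad\kappa=\min(\mu/2,\ wn_cN),\tag{11}$$

as the right side is treated identically. There are five cases.

(a) *There is no large block.* Summing over blocks, $\dim\mathfrak h_L\le\sum m^2-1\le N^2/2-1$. Thus $b_L\ge N^2/2>\kappa$.

(b) *The large block has type O or S, with $r\ge1$.* Use $d\le m(m+1)/2$ in Eq. (8), together with $N\ge2r+1$. This gives

$$b_L-\frac{N^2-1}2\ \ge\ \frac{(2r-1)N-3r^2+r-1}2\ \ge\ \frac{(r-1)(r+2)}2\ \ge\ 0 .$$

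Equality throughout needs $N=3$ and $\mathfrak h_L=u(2)$. Some $Z\in\mathfrak z$ then acts nontrivially on the doublet. For $Y$ in the principal ideal, the $ZY^2$ term of Eq. (3) forces $f_L>0$. So Eq. (11) is strict.

(c) *The large block has type O, with $r=0$.* Then $b_L\ge(N^2+N-2)/2>\kappa$.

(d) *The large block has type S, with $r=0$.* Then $N$ is even and $b_L=(N^2-N-2)/2$. For even $n_c$ this equals $\mu/2$. For odd $n_c$, apply Eq. (4) to an $su(2)$ acting on a single doublet of the block. Since $I_\rho=n_c$ is odd, $F_L\ne0$ and hence $f_L\ge N$. This makes Eq. (11) strict.

(e) *The large block has type U.* By Eq. (3), $F_L$ carries $-n_c$ units of the cubic anomaly of $su(m)$. If it contains only defining representations and their conjugates, then $f_L\ge n_cm$. Therefore

$$b_L+wf_L\ \ge\ Nr+wn_cm\ \ge\ \kappa\,\frac rN+\kappa\,\frac mN=\kappa .$$

Equality needs $r=0$ and exactly $n_c$ mirror quark multiplets. If any other representation occurs, then $f_L\ge m(m-1)/2$, and

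$$b_L+wf_L\ \ge\ 2m(N-m)+\Big(1+\frac1N\Big)\frac{m(m-1)}2 .$$

This expression is concave in $m$. It is at least $N^2/2$ at $m=N/2$, and equals $(N^2-1)/2$ at $m=N$. So Eq. (11) holds, strictly if $w>1+1/N$.

This completes the proof of Eq. (6). For $w>1+1/N$, a side can saturate Eq. (11) only in case (d) with even $n_c$, or in case (e) with mirror quarks. Together with Eq. (9), this gives the stated list of minimal mirrors.

The range of $w$ cannot be enlarged in general. Take odd $N\ge9$ and $n_c=N-4$. One antisymmetric tensor for each side cancels the anomaly with $b=0$ and $f=N(N-1)$. This violates the bound for every positive $w<1+1/N$.

We turn to other gauge groups and to purely bosonic mirrors. Let $G$ be any compact simply connected group, with simple factors $G_i$, and let $\rho$ be any fermion representation. The only anomalies are the cubic and mod 2 ones [6,15]. They are specified by an integer $k_i$ for each factor $SU(N)$ with $N\ge3$, and by $k_i=0$ or $1$ for each factor $Sp(n)$, including $SU(2)=Sp(1)$.

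We may therefore replace $\rho$ by $\bigoplus k_iV_i$. Here $V_i$ is the defining representation, and a negative $k_i$ denotes conjugates. To each factor with $k_i\ne0$ assign a subgroup of dimension $\nu_i$:

| $G_i$ | Subgroup | $\nu_i$ |
|---|---|---|
| $SU(N)$, with $N$ and $k_i$ even | $Sp(N/2)$ | $N(N+1)/2$ |
| $SU(N)$, otherwise | $SO(N)$ | $N(N-1)/2$ |
| $Sp(n)$ | $U(n)$ | $n^2$ |

Two factors from the second row may be paired if they have the same $N$ and $|k_i|$, and for such a pair we set $\delta=N-1$. Two from the third row may be paired if they have the same $n$, and we set $\delta=n$. Form as many disjoint pairs as possible. Our second result is that the least number of mirror bosons is

$$b_{\min}=\sum_{k_i\ne0}(\dim G_i-\nu_i)-\sum_{\rm pairs}\delta .\tag{12}$$

To attain this value, keep the factors without anomaly unbroken, and break each unpaired anomalous factor to its listed subgroup. Break each pair to a diagonal subgroup, conjugating one $SU(N)$ if the two $k_i$ have the same sign. The dimension of a diagonal exceeds $\nu_i+\nu_j$ by $\delta$. The representation $\bigoplus k_iV_i$ is real under the resulting group, so the mirror exists by Ref. [9].

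For the lower bound, let $\mathfrak h$ satisfy Eqs. (3) and (4) with $F=0$. Projecting away the factors without anomaly preserves these equations and cannot increase the codimension of $\mathfrak h$. We may thus assume that every $k_i\ne0$.

Call a simple ideal *diagonal* if it projects onto two of the factors and to zero in the others. The rest of $\mathfrak h$ commutes with it and so lies in the other factors. If the two factors are unitary, Eq. (3) gives $|k_i|=|k_j|$. They either form an allowed pair, or they belong to the first row, where a diagonal has dimension below $\nu_i+\nu_j$. After removing all diagonal ideals and their factors, it remains to prove

$$\dim\mathfrak h\le\sum_i\nu_i\qquad\hbox{when no ideal is diagonal.}\tag{13}$$

We do this by giving each block an allowance. In a factor $Sp(n)$, the space $V_i$ splits into irreducible pseudoreal blocks and conjugate pairs $W\oplus\bar W$. We treat each such pair as a single block of type O. These blocks have dimensions $2p$, with $\sum p=n$. In any factor, call a block *full* if it is all of $V_i$.

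Call a block of type U or S *isolated* if its ideal acts on no other block of any factor. Eq. (3) forbids isolated blocks of type U. For an isolated block of type S, Eq. (4) makes $k_i$ even, so its factor is unitary. The $ZY^2$ term of Eq. (3) then shows that the center $\mathfrak z$ acts trivially on it.

The allowances are as follows.

- In $SU(N)$, a full block receives $\nu_i$. Any other block of dimension $m$ receives $m(m+1)/2-1$, raised to $m(m+1)/2$ if it is isolated.
- In $Sp(n)$, a conjugate pair receives $p^2-1$. An irreducible block receives $p^2$, raised to $p^2+p$ if it has type S and is not full.

Let $\mathfrak z_i$ be the projection of the center on the $i$th factor. We first check that $\dim\mathfrak z_i$ plus the allowances in that factor is at most $\nu_i$.

In $SU(N)$ with a full block, $\mathfrak z_i=0$ and this is immediate. Suppose there are several blocks, of which $q\ge1$ are not isolated. Tracelessness gives $\dim\mathfrak z_i\le q-1$. The total is then at most

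$$\sum\tfrac12m(m+1)-1\le\tfrac12N(N-1)\le\nu_i ,$$

since the sum is largest for the partition $(N-1,1)$. If all blocks are isolated, then $N$ and $k_i$ are even and $\mathfrak z_i=0$. The total is at most $N(N+1)/2=\nu_i$.

In $Sp(n)$, each conjugate pair adds at most one to $\dim\mathfrak z_i$, and the irreducible blocks add nothing. A single block gives at most $n^2$. Several blocks require $n\ge2$, and give at most $\sum p(p+1)\le n(n-1)+2\le n^2$.

We next check that the allowances cover the semisimple part of $\mathfrak h$. The allowance of a block of type O is at least the dimension of its semisimple image. It therefore pays for every ideal acting on that block. Any other ideal acts only on blocks of type U or S, and has their allowances to itself.

If this ideal is $su(m)$ with $m\ge3$, it acts on at least two blocks. Each supplies at least $m(m-1)/2$, and one that is not full supplies $m(m+1)/2-1$. Thus the total reaches $m^2-1$ if some block is not full, or if there are three or more. Exactly two full blocks would make the ideal diagonal.

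If the ideal is $sp(p)$ and acts on one block, that block is isolated and supplies $p(2p+1)$. If it acts on several, each supplies at least $p^2$. Each supplies at least $p^2+p$ unless it is the full block of a factor $Sp(p)$. For a full block of $SU(2p)$ this uses $p\ge2$. The total therefore reaches $2p^2+p$ except with exactly two full $Sp(p)$ factors, which again would make the ideal diagonal.

Since $\dim\mathfrak z\le\sum\dim\mathfrak z_i$, the two checks give Eq. (13), and with it Eq. (12).

For the chiral group, Eq. (12) reproduces Eq. (5). If only the left handed $SU(N)$ is gauged, it gives $(N^2-N-2)/2$ bosons when $N$ and $n_c$ are even, and $(N^2+N-2)/2$ otherwise. For many flavors, about half of the mirror in Ref. [2] is then superfluous. In general the mirror disappears exactly when the anomaly does. Otherwise a bosonic mirror must give mass to roughly half of the gauge bosons of the anomalous factors.

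Adding $t$ abelian factors to $G$ raises the minimum by at most $t$, since they can all be broken. It cannot lower the minimum, as one sees by intersecting $\mathfrak h$ with the semisimple part.

The weak interactions of hadrons can be treated directly. With $n_g$ quark families, the mixed hypercharge anomaly excludes both $su(2)\oplus u(1)$ and its Cartan subalgebra. The only other subalgebra of dimension above one is $su(2)$, which is allowed exactly when $n_cn_g$ is even. Electromagnetism is always allowed. The smallest bosonic mirror thus has one field for even $n_cn_g$ and three for odd $n_cn_g$.

Eq. (6) also constrains the strong interactions themselves. Any phase of massless QCD with only free scalars and fermions at low energy is, after a parity reflection, a mirror in our sense. Take $w=7/4$, three colors, and $3\le n_f\le10$. Ordinary chiral symmetry breaking then has the smallest thermal count of all such phases, whatever their condensates or massless fermions. This carries out for QCD the minimization proposed in Ref. [11]. It does not show that the dynamics must select the minimum.

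The main restriction on our results is that the mirror be free at low energy. Eq. (4) entered the proof of Eq. (6) only in case (d). Hence any additional sector that could absorb the mod 2 anomaly, while leaving Eq. (3) intact, would at most lower $\mu$ to $N^2-N-2$ for all even $N$. An interacting conformal mirror has no particle count, and we have no bound for it. Whether its central charges must obey Eq. (6) remains open.
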